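\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\Ok}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Confer and Compare:\\ The Limits of Cross-Checking in Large Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the decisions that can be implemented without transfers when
information is dispersed across many strategic senders. Our framework allows
arbitrary preferences over finitely many actions, a continuum of states, and
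correlation within groups of senders. It nests informational division and
informational addition. With $n$ groups and signals of vanishing strength
$\eps$, the implementable set changes only at finitely many thresholds
$n\eps^{2k}\asymp1$, with $k$ an integer, and we describe it at and between
all of them. The thresholds are set by how closely a lie can imitate a change
in the state. Learning the state requires only $n\eps^2\to\infty$, yet with
conditionally independent signals and a common bias the first best requires
$n\eps^6\to\infty$, and in a three-signal example $n\eps^{10}\to\infty$. We
also answer a question of Best, Quigley, Saeedi, and Shourideh: under
division, cross-checking within groups restores the first best if and only if
every upward lie risks an outright contradiction. In general, the optimal
mechanism and its value depend on the correlation through one projection, and
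we derive both.
\end{abstract}

\section{Introduction}

An agency that surveys firms about a proposed subsidy hears from people who
know a little about its effects and would like to see it adopted. The agency
cannot pay for honesty. It can compare answers, since firms in one town or
trade see similar things, and it can choose how its decision responds to what
it hears. How much can it achieve in this way when the respondents are many?

Two benchmarks give opposite answers. When information is \emph{added}, each
sender brings a signal of fixed quality. With finitely many states, the
decision maker can then approach her first best (Gerardi, McLean, and
Postlewaite, 2009). When information is \emph{divided}, a fixed amount of it
is spread ever more thinly. Best, Quigley, Saeedi, and Shourideh (2025,
henceforth BQSS) solve this case for independent signals. Their optimal
mechanism accepts on a bounded interval of states and falls short of the first
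best. They close with two questions. Can cross-checking of correlated signals
restore the first best under division? And what happens in a general framework
that contains both division and addition? We answer both.

Our framework has $n$ groups of senders. Signals may be correlated within a
group, preferences may be heterogeneous and privately known, and the state may
have several dimensions. A parameter $\eps$ measures how strongly signals
respond to the state. Division is the case $\eps\asymp n^{-1/2}$, and addition
is the case of fixed $\eps$.

Theorem~\ref{thm:main} characterizes the outcomes that are limits of exactly
incentive compatible mechanisms, from one end of this range to the other. A
lie changes the distribution of reports. Part of the change could have come
from a different state, and the rest could not. Once the population knows the
state, the second part lets the designer deter the lie at vanishing cost,
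unless it is too small to be noticed. What constrains her is therefore the set
of lies that imitate a change of state well enough. We show that the quality
of an imitation is always an integer power of $\eps$. As a result, there are
finitely many regimes, separated by thresholds $n\eps^{2k}\asymp1$. Every
nonconstant deterministic rule is either never implementable as $\eps\to0$, or
is implementable exactly when $n\eps^{2k}\to\infty$ for an integer $k$ of its
own.

These thresholds can lie far beyond the point at which the state is learned.
Consider a binary decision, a common bias, and conditionally independent
signals. Pooled signals reveal the state when $\eps\gg n^{-1/2}$, but the
first best requires $\eps\gg n^{-1/6}$. With three equally likely signals
tilted exponentially by the state, it is attainable exactly when
$\eps\gg n^{-1/10}$. With binary signals it is unattainable even under
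addition. The contrast between division and addition is thus only the first in
a sequence of distinctions.

Theorem~\ref{thm:opt} solves the design problem of BQSS for arbitrary
correlation within groups. A projection splits the state into a manipulable
part and a verifiable part. The receiver's limiting payoff depends only on the
share $\mu$ of variance in the manipulable part. Given the verifiable part,
she accepts on an interval of the manipulable part. BQSS's solution is the
case $\mu=1$, which is her worst case. She reaches the first best only if
$\mu=0$, and this requires that every upward lie produce, with positive
probability, reports that cannot all be true. Strong correlation is not
enough. Proposition~\ref{prop:network} extends the impossibility from groups
to any network with bounded interactions.

Section~\ref{sec:model} presents the model and Section~\ref{sec:example} an
example. Section~\ref{sec:icl} characterizes incentive compatibility in the
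large. Section~\ref{sec:opt} derives the optimal mechanism, and
Section~\ref{sec:network} treats networks. Sections~\ref{sec:lit}
and~\ref{sec:conc} discuss related work and conclude. The Appendix contains
the proofs.

\section{Model}\label{sec:model}

There are $n$ groups, each with $m$ senders. Member $j$ of a group privately
observes a signal in a finite set $X_j$. Let $X=\prod_jX_j$, and let
$x^i\in X$ be the signal profile of group $i$. The receiver commits to a
mechanism $\sigma:X^n\to\Delta(A)$, where $A$ is a finite set of actions.
There are no transfers. A mechanism is \emph{incentive compatible} (IC) if
truthful reporting is a Bayesian equilibrium. Averaging over permutations of
the groups preserves incentives and outcomes, so we may take mechanisms to be
symmetric across groups.

An \emph{elementary lie} $e=(j,y,y')$ has member $j$ report $y'\ne y$ when he
sees $y$. It turns a profile $x$ into a report $x^e$, with $x^e=x$ if
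$x_j\neq y$. A \emph{lie} is a vector $\lambda=(\lambda_e)\ge0$ of weights on
elementary lies. Its gain is the weighted sum of their ex ante gains, each
computed with all other senders truthful. Thus $\sigma$ is IC if and only if
no lie has a positive gain. The weights are an accounting device and involve
no collusion. Define the Markov generators
\[
L_e\psi(x)=\psi(x^e)-\psi(x),\qquad L_\lambda=\sum_e\lambda_eL_e .
\]
We view them as matrices and distributions as row vectors. We write $\R_0^X$
for the vectors whose entries sum to zero.

\subsection{The Latent-State Economy}

The state $\theta$ lies in a compact convex set $\Theta\subset\R^d$ with
nonempty interior. Its density $\pi$ is $C^1$ on $\R^d$, positive on the
interior of $\Theta$, and zero elsewhere. Given $\theta$, the profiles $x^i$
are independent, with distribution
\[
p_{\theta,\eps}=p_0+\eps\,g(\theta,\eps),\qquad g(\theta,\eps)\in\R_0^X,\quad
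\eps=\eps_n\in(0,\bar\eps].
\]
Member $j$ of group $i$ has payoff $u_j(a,\theta,x^i)$, which is $C^1$ in
$\theta$. His signal may therefore carry a private bias as well as
information. We normalize $\sum_au_j(a,\theta,x)=0$.

\begin{assumption}\label{as:reg}
For each $\eps\in[0,\bar\eps]$, every $p_{\theta,\eps}$ has full support, and
$g(\cdot,\eps)$ is injective with injective derivative $G=D_\theta g$. The map
$\eps\mapsto g(\cdot,\eps)$ is real analytic near $[0,\bar\eps]$ with values
in $C^2(\Theta;\R_0^X)$.
\end{assumption}

One example is dilution, in which a group draws from an informative
distribution with probability $\eps$ and from $p_0$ otherwise. Another is
$p_{\theta,\eps}=q(\eps\theta)$ for a regular analytic family $q$. The
distribution $p_0$ is arbitrary, so group members can stay strongly correlated
as their signals become uninformative about $\theta$. The Fisher information
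of the whole population is of order $n\eps^2$.

An \emph{outcome} is a measurable map $f:\Theta\to\Delta(A)$. A mechanism
$\sigma^n$ induces the outcome $f^n(\theta)=\E_\theta[\sigma^n]$. We adapt the
limit concept of BQSS.

\begin{definition}
An outcome $f$ is \emph{incentive compatible in the large} (ICL) if there are
IC mechanisms $\sigma^n$ whose outcomes $f^n$ converge to $f$ weakly in
$L^2(\Theta)$. Equivalently, the joint distributions of state and action
converge.
\end{definition}

\subsection{The Additive Economy}

The second specification is that of BQSS, with correlation added. Signals are
real numbers, and each has positive probability. Profiles are i.i.d.\ with
distribution $p$, which need not have full support. The sum $t(x)=\sum_jx_j$
has mean $0$ and variance $1$, and the state is
\[
\omega=\frac1{\sqrt n}\sum_{i=1}^nt(x^i).
\]
The receiver accepts ($a=1$) or rejects ($a=0$), and $\sigma$ is the
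probability of acceptance. Her payoff is $a(\omega+r)$ and each sender's is
$a(\omega+b)$, with $b>r$. Let $V_n$ be her highest payoff from an IC
mechanism. BQSS study $m=1$. As they observe, with two actions a mediator can
take the place of commitment. We write $\phi$ for the standard normal density.

\section{An Illustrative Example}\label{sec:example}

Consider an additive economy of pairs. Each sender sees a high or a low signal
with equal probability, and partners disagree with probability $\eta\le1/2$.

Under the receiver's preferred rule, a low sender wants to report high. His
report matters only when $\omega$ is near $-r$, and there he values acceptance
at $b-r$. If $\eta=0$, his partner's report exposes him, and a threat that is
never carried out deters him. If $\eta>0$, honest pairs also disagree. Their
number fluctuates on the scale $\sqrt n$, and a lie changes it by one. The
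evidence against a liar is then of the same order as his influence on
$\omega$.

To compare the two, let each low sender lie with a small probability. The
derivative of the log probability of each reported profile, which we call the
\emph{score} of the lie, is
\[
\frac{2\eta}{1-\eta}\ \text{ (both high)},\qquad
\frac{1-2\eta}{\eta}\ \text{ (mixed)},\qquad -2\ \text{ (both low)}.
\]
The component of the score along $t$ looks like a rise in the state and has
variance $1/(1-\eta)$. The orthogonal component is abnormal disagreement and
has variance $(1-2\eta)^2/(\eta(1-\eta))$. The share of the first is
\begin{equation}\label{eq:pair}
\mu=\frac{\eta}{\eta+(1-2\eta)^2}.
\end{equation}
Theorem~\ref{thm:opt} shows that this share determines the receiver's limiting
payoff. For independent signals, $\mu=1$. For small $\eta$, she loses
$\phi(r)\eta/2+O(\eta^2)$ relative to the first best. The loss is small but
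survives any increase in the population. The next section applies the same
decomposition to general preferences.

\section{Incentive Compatibility from Division to Addition}\label{sec:icl}

\subsection{Lies in the Frequency Domain}

Consider the latent-state economy and abbreviate $p=p_{\theta,\eps}$. Let
$\hat p$ be the empirical distribution of the $n$ profiles, and set
$h=\sqrt n(\hat p-p)$. Besides its outcome $f$, a mechanism determines the
vectors
\[
z_a(\theta)=\E_\theta[\sigma_ah],
\]
which record how it responds to sampling noise.

A lie moves probability among profiles. Weighting these movements by the
liar's payoff from $a$ gives the \emph{flow}
\[
J_a(\theta)=\sum_{e=(j,y,y')}\lambda_e\sum_xp(x)\,u_j(a,\theta,x)\,
(\delta_{x^e}-\delta_x)\in\R_0^X .
\]
Decompose it as $J_a=Gc_a+J_a^\perp$, where $J_a^\perp$ is orthogonal to the
range of $G$ in the Fisher inner product $\sum_xw(x)w'(x)/p(x)$. The first
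term imitates a shift $c_a(\theta)$ of the state. The second is the trace that
the lie leaves behind. Define, with coordinatewise division,
\[
\gamma_a=-\operatorname{div}(\pi c_a),\qquad \nu_a=\pi J_a^\perp/p .
\]
We write $\gamma_\eps(\lambda)$ and $\nu_\eps(\lambda)$ for these families of
functions. Both are linear in $\lambda$. Inner products $\ip\cdot\cdot$ in
this section are those of $L^2(\Theta,d\theta)$, summed over actions and
coordinates.

\begin{lemma}\label{lem:ic}
A symmetric mechanism is IC if and only if
\begin{equation}\label{eq:IC}
\ip{\gamma_\eps(\lambda)}{f}+\eps\sqrt n\,\ip{\nu_\eps(\lambda)}{z}\le0
\qquad\text{for all }\lambda\ge0.
\end{equation}
\end{lemma}

For smooth $f$ the first term equals $\sum_a\int c_a\cdot\nabla f_a\,\pi\,d\theta$,
the gain from shifting the inferred state. The second term is the effect of
cross-checking. When $\eps\sqrt n$ times the trace is large, a slight response
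to the trace outweighs any gain.

\subsection{Incentive Compatibility in the Large}

For an integer $k\ge0$, let $\K_k$ be the set of all $L^2$ limits
\[
\lim_{\eps\downarrow0}\big(\gamma_\eps(\lambda_\eps),\
\eps^{-k}\nu_\eps(\lambda_\eps)\big),\qquad\lambda_\eps\ge0 .
\]
These are the lies that \emph{imitate a change of state to order $k$}. The
weights $\lambda_\eps$ may be unbounded. The set $\K_k$ is a
finite-dimensional cone that depends only on the primitives, not on $n$. Let
\[
\Ok_k=\{f:\ \ip\gamma f\le0\text{ for all }(\gamma,\nu)\in\K_k\}.
\]
If $(\gamma,\nu)\in\K_{k+1}$ then $(\gamma,0)\in\K_k$, so
$\Ok_k\subset\Ok_{k+1}$.

\begin{theorem}\label{thm:main}
In parts (a)--(c), let $\eps_n\to0$.
\begin{enumerate}
\item[(a)] \emph{Between thresholds.} Let $k\ge1$. If $n\eps_n^{2k}\to\infty$,
every outcome in $\Ok_k$ is ICL. If $n\eps_n^{2k+2}\to0$, every ICL outcome is
in $\Ok_k$.

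\item[(b)] \emph{At a threshold.} Let $k\ge0$ and
$n\eps_n^{2k+2}\to\beta^2$ with $0<\beta<\infty$. Let
$h\sim N(0,\operatorname{diag}p_0-p_0^\top p_0)$. Then $f$ is ICL if and only
if there is a measurable $\rho(\theta,h)\in\Delta(A)$ such that
$f(\theta)=\E\rho(\theta,h)$ and, with $z_a(\theta)=\E[\rho_a(\theta,h)h]$,
\[
\ip\gamma f+\beta\ip\nu z\le0\qquad\text{for all }(\gamma,\nu)\in\K_k .
\]
For $k=0$, which is division, $\rho$ must in addition be a function of
$\beta g(\theta,0)+h$ alone.

\item[(c)] \emph{Finitely many thresholds.} There is an integer $\bar k\ge1$
such that $\Ok_k=\Ok_{\bar k}$ for all $k\ge\bar k$. For every sequence
$\eps_n\to0$, all ICL outcomes lie in $\Ok_{\bar k}$.

\item[(d)] \emph{Addition.} If $\eps_n=\eps$ is fixed, then $f$ is ICL if and
only if $\ip{\gamma_\eps(\lambda)}f\le0$ for every lie with
$\nu_\eps(\lambda)=0$.
\end{enumerate}
\end{theorem}

The theorem requires no single-crossing condition, no rank condition on
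beliefs, and no strictly IC mechanism. Part (d) says that under addition only
perfect imitations matter. If there are none, every outcome is ICL, whatever
the senders' preferences. If instead $d=|X|-1$, so that every small change in
the distribution of signals is a change of state, then every constraint
survives.

The thresholds occur at integers because finding the best imitation is a
linear program whose coefficients are analytic in $\eps$. Its value vanishes
to an integer order, and this order is bounded unless the value is identically
zero. To build exactly IC mechanisms, we first approximate the target outcome.
We then show that the remaining violations are small in suitable coordinates,
and cancel them by running a second mechanism with vanishing probability.

Call $f$ \emph{deterministic} if it selects a single action in almost every
state. The receiver's full-information rule is deterministic whenever her best
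action is almost surely unique. Let $k(f)=\min\{k\ge1:f\in\Ok_k\}$, with
$k(f)=\infty$ if there is no such $k$.

\begin{corollary}\label{cor:threshold}
Let $f$ be deterministic and not almost everywhere constant, and let
$\eps_n\to0$. Then $f$ is ICL if and only if $k(f)<\infty$ and
$n\eps_n^{2k(f)}\to\infty$.
\end{corollary}

\subsection{How Strong Must Signals Be?}

Let $m=d=1$, so that signals are conditionally independent, and let
$p_{\theta,\eps}=q(\eps\theta)$ with $q$ analytic and $q'(0)\neq0$. There are
two actions. Payoffs are $a(\theta+r)$ for the receiver and $a(\theta+b)$ for
the senders, where $b>r$ and $-r$ is interior to $\Theta$. The first best is
$f^*=\one\{\theta+r>0\}$.

\begin{proposition}\label{prop:strength}
Let $\eps_n\to0$.
\begin{enumerate}
\item[(a)] For any signal space, $f^*$ is ICL only if $n\eps_n^6\to\infty$.
\item[(b)] Suppose there are three signals and
$q(\tau)\propto(e^{-\tau},\kappa,e^\tau)$ with $\kappa>0$. If $\kappa>2$, then
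$f^*$ is ICL if and only if $n\eps_n^6\to\infty$. If $\kappa<2$, then $f^*$ is
ICL if and only if $n\eps_n^{10}\to\infty$.
\item[(c)] If there are two signals, or if $\kappa=2$ in (b), then $f^*$ is
not ICL. This remains true when $\eps$ is fixed.
\end{enumerate}
\end{proposition}

With three signals, the share of middle reports can be checked against the
mean report. The designer has to guard against all misreports at once,
however, and a suitable combination of them nearly preserves the relation
between these two statistics. The case $\kappa=1$ has three equally likely
signals at $\theta=0$. There the population's information may grow as fast as
$n^{4/5}$ while the first best stays out of reach.

\section{Optimality with Cross-Checking}\label{sec:opt}

We now turn to the additive economy. The first best accepts when $\omega+r>0$.
An elementary lie $e=(j,y,y')$ is \emph{upward} if $y'>y$. It is
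\emph{refutable} if $p(x)>0=p(x^e)$ for some $x$. An irrefutable lie has a
score $s_e=(pL_e)/p$ in $L^2(p)$, the space whose inner product we use in this
section. Scores have mean zero, and
\begin{equation}\label{eq:shift}
\ip{s_e}t=\E[L_et]=\Pr(x_j=y)\,(y'-y).
\end{equation}
Let $t^M$ be the projection of $t$ on the convex cone generated by the scores
of irrefutable lies, and let $t^W=t-t^M$. Then $\ip{t^M}{t^W}=0$ and
$\ip{s_e}{t^W}\le0$ for every such lie. The state splits as $\omega=M_n+W_n$,
where
\[
M_n=\frac1{\sqrt n}\sum_it^M(x^i),\qquad W_n=\frac1{\sqrt n}\sum_it^W(x^i).
\]
No irrefutable lie raises the mean of $W_n$, so we call it the
\emph{verifiable} part. The \emph{manipulable share} is
$\mu=\|t^M\|^2\in[0,1]$. When $m=1$ the cone contains every mean-zero
function, so $\mu=1$. In the example, upward and downward lies have opposite
components along $t$ and the same orthogonal component. By symmetry between
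partners, $t^M$ is then a multiple of the upward score, which gives
\eqref{eq:pair}.

For independent $M\sim N(0,\mu)$ and $W\sim N(0,1-\mu)$, with $\omega=M+W$,
define
\begin{equation}\label{eq:V}
V(\mu)=\min_{\alpha\ge0}\
\E\Big[\big(\omega+r-\alpha\{(\omega+b)M-\mu\}\big)^+\Big].
\end{equation}

\begin{theorem}\label{thm:opt}
For every distribution $p$ of group profiles, $V_n\to V(\mu)$. Moreover:
\begin{enumerate}
\item[(a)] If $\alpha$ attains the minimum in \eqref{eq:V} and $\sigma^n$ is
optimal for each $n$, then
\[
\sigma^n-\one\big\{\omega+r>\alpha\{(\omega+b)M_n-\mu\}\big\}\to0
\quad\text{in probability.}
\]
\item[(b)] $V$ is strictly decreasing on $[0,1]$, $V(0)$ is the first-best
payoff, and $V(0)-V(\mu)=\phi(r)\mu/2+O(\mu^2)$ as $\mu\to0$.
\item[(c)] $V_n$ converges to the first-best payoff if and only if every
upward lie is refutable. In particular, it never does so when $p$ has full
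support.
\end{enumerate}
\end{theorem}

Of all the incentive constraints, one combination determines the value:
\begin{equation}\label{eq:single}
\E\big[\sigma\{(\omega+b)M-\mu\}\big]\le0 .
\end{equation}
This is BQSS's envelope condition applied to $M$, with $W$ treated as a signal
that the receiver observes for free. When $\mu>0$, the multiplier $\alpha$ is
positive. For each value of $W$ the acceptance set is then a bounded, possibly
empty, interval of $M$. At $\mu=1$ this is their interval mechanism.

When $\mu$ is small, the receiver has a cheaper instrument than rejecting very
high states. The rule $\one\{W+r>0\}$ satisfies \eqref{eq:single} for every
bias, and the proof shows that its payoff is within $O(\mu^2)$ of $V(\mu)$. It
errs mostly near the threshold, where mistakes cost little. This is why the
leading term of the loss does not depend on $b$.

\section{Correlation on Networks}\label{sec:network}

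The impossibility in Theorem~\ref{thm:opt} does not depend on a partition into
groups. Suppose $N$ senders have mean-zero signals $x_i$ in a fixed finite
subset of $\R$, with an arbitrary joint distribution of full support. Let
$\omega=N^{-1/2}\sum_ix_i$, and keep the payoffs of the additive economy. To
capture division, assume that $\omega$ converges in distribution to $N(0,1)$
and that $\E\omega^2\to1$. Let $d_{il}$ be the largest change in any
probability $\Pr(x_i=y\mid x_{-i})$ that results from changing $x_l$.

\begin{proposition}\label{prop:network}
Suppose there is a constant $C$ such that $\Pr(x_i=y\mid x_{-i})\ge1/C$ and
$\sum_{l\neq i}d_{il}\le C$ for all $N$, $i$, $y$, and $x_{-i}$. Then for large
$N$ the receiver's optimal payoff is bounded away from the first best.
\end{proposition}

The constant $C$ may be large, and no mixing condition is imposed. The bounds
hold, for example, for Markov random fields with bounded potentials on graphs
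of bounded degree.

\section{Related Literature}\label{sec:lit}

The closest paper is BQSS. We take from it informational division, the notion
of incentive compatibility in the large, the use of normalized frequencies,
and the idea of repairing an approximately IC mechanism. Their extensions
allow heterogeneous biases and general payoffs but keep signals independent.
Interval mechanisms also appear in Kattwinkel and Winter (2024), and
non-monotone rules in Wolinsky (2002), both with binary signals.

McLean and Postlewaite (2002) and Gerardi, McLean, and Postlewaite (2009) show
that informationally small agents can be made truthful at little cost. Chen
(2026) obtains efficient mediation with binary signals and three states. These
results use finitely many states, so a small change in the distribution of
reports never resembles another state. Theorem~\ref{thm:main}(d) gives the
necessary and sufficient condition for a continuum of states. Without
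commitment, Morgan and Stocken (2008) find that polls fail when the policy
maker is ideologically isolated. Proposition~\ref{prop:strength}(c) is a
failure that commitment does not cure. It is consistent with BQSS's remark
that addition yields the first best, because in their additive benchmark the
probability of disagreement vanishes. Feddersen and Pesendorfer (1997) and
Battaglini (2004) obtain aggregation under particular institutions, whereas we
range over all mechanisms.

Cross-checking is central to Cr\'emer and McLean (1988), who allow transfers,
and to Krishna and Morgan (2001), whose senders share the same information.
Kattwinkel, Niemeyer, Preusser, and Winter (2022) show that correlation can
shrink the set of IC mechanisms when two senders have opposed,
state-independent preferences.

Several of our tools have earlier sources. Summing deviations into a Markov
chain follows Myerson (1997), and Rahman (2012) relates incentives to
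detectability. The comparison between a small agent's influence and aggregate
noise goes back to Fudenberg, Levine, and Pesendorfer (1998) and Al-Najjar and
Smorodinsky (2000). Sugaya and Wolitzky (2023) measure detectability by the
variance of a likelihood ratio. Discounting manipulable statistics is the
theme of Frankel and Kartik (2022) and Ball (2025). The Gaussian limits are
Le Cam's (see van der Vaart, 1998), and the analysis of linear programs with a
small parameter follows Jeroslow (1973). The variance bound behind
Proposition~\ref{prop:network} is familiar from pseudolikelihood estimation
(Chatterjee, 2007).

\section{Concluding Discussion}\label{sec:conc}

Whether a large population can be made to reveal what it knows depends on how
closely a lie can resemble a different state of the world. Under division,
this resemblance sets a price for honesty that no full-support correlation
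within groups can remove. As signals strengthen, imperfect imitations stop
mattering in a finite number of steps, and under addition only perfect ones
remain.

Our results have limits. Signals and actions are finite, and the exact
characterizations assume groups of fixed size. For networks we prove an
impossibility but do not compute the optimal value. As in BQSS, truth-telling
is one equilibrium and need not be the only one. Determining what can be
implemented when senders coordinate on their favorite equilibrium remains
open.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Al-Najjar, N. I. and R. Smorodinsky (2000): ``Pivotal players and the
characterization of influence,'' \emph{Journal of Economic Theory}, 92,
318--342.

Ball, I. (2025): ``Scoring strategic agents,'' \emph{American Economic
Journal: Microeconomics}, 17, 97--129.

Battaglini, M. (2004): ``Policy advice with imperfectly informed experts,''
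\emph{Advances in Theoretical Economics}, 4.

Best, J., D. Quigley, M. Saeedi, and A. Shourideh (2025): ``Divide and confer:
Aggregating information without verification,'' arXiv:2507.17609, revised
2026.

Chatterjee, S. (2007): ``Estimation in spin glasses: A first step,''
\emph{Annals of Statistics}, 35, 1931--1946.

Chen, K. (2026): ``Communication as voting,'' arXiv:2505.14639.

Cr\'emer, J. and R. P. McLean (1988): ``Full extraction of the surplus in
Bayesian and dominant strategy auctions,'' \emph{Econometrica}, 56,
1247--1257.

Feddersen, T. and W. Pesendorfer (1997): ``Voting behavior and information
aggregation in elections with private information,'' \emph{Econometrica}, 65,
1029--1058.

Frankel, A. and N. Kartik (2022): ``Improving information from manipulable
data,'' \emph{Journal of the European Economic Association}, 20, 79--115.

Fudenberg, D., D. Levine, and W. Pesendorfer (1998): ``When are nonanonymous
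players negligible?'' \emph{Journal of Economic Theory}, 79, 46--71.

Gerardi, D., R. McLean, and A. Postlewaite (2009): ``Aggregation of expert
opinions,'' \emph{Games and Economic Behavior}, 65, 339--371.

Hoffman, A. J. (1952): ``On approximate solutions of systems of linear
inequalities,'' \emph{Journal of Research of the National Bureau of
Standards}, 49, 263--265.

Jeroslow, R. G. (1973): ``Asymptotic linear programming,'' \emph{Operations
Research}, 21, 1128--1141.

Kattwinkel, D., A. Niemeyer, J. Preusser, and A. Winter (2022): ``Eliciting
information from opposing factions,'' arXiv:2205.10910.

Kattwinkel, D. and A. Winter (2024): ``Optimal decision mechanisms for
committees: Acquitting the guilty,'' arXiv:2407.07293.

Krishna, V. and J. Morgan (2001): ``A model of expertise,'' \emph{Quarterly
Journal of Economics}, 116, 747--775.

McLean, R. and A. Postlewaite (2002): ``Informational size and incentive
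compatibility,'' \emph{Econometrica}, 70, 2421--2453.

Morgan, J. and P. C. Stocken (2008): ``Information aggregation in polls,''
\emph{American Economic Review}, 98, 864--896.

Myerson, R. B. (1997): ``Dual reduction and elementary games,'' \emph{Games
and Economic Behavior}, 21, 183--202.

Rahman, D. (2012): ``But who will monitor the monitor?'' \emph{American
Economic Review}, 102, 2767--2797.

Sugaya, T. and A. Wolitzky (2023): ``Monitoring versus discounting in repeated
games,'' \emph{Econometrica}, 91, 1727--1761.

van der Vaart, A. W. (1998): \emph{Asymptotic Statistics}, Cambridge
University Press.

Wolinsky, A. (2002): ``Eliciting information from multiple experts,''
\emph{Games and Economic Behavior}, 41, 141--160.
\par}

\appendix
\section{Proofs}

Throughout, $\beta_n=\eps_n\sqrt n$.

\subsection{Proof of Lemma~\ref{lem:ic}}

Let $Q_a(\theta,x)$ be the probability of $a$ in state $\theta$ when group 1
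reports $x$ and the other groups are truthful. The gain of a lie in group 1 is
$\int\sum_aJ_a\cdot Q_a\,\pi\,d\theta$. Let $F_a(p)$ be the mean of $\sigma_a$
when profiles are i.i.d.\ with distribution $p$. For $w\in\R_0^X$, symmetry
and differentiation of the product measure give
\[
n\,w\cdot Q_a=\partial_wF_a(p)
=\E_p\Big[\sigma_a\sum_i\frac{w(x^i)}{p(x^i)}\Big]=\sqrt n\,(w/p)\cdot z_a .
\]
Since $f_a(\theta)=F_a(p_{\theta,\eps})$, we have
$c_a\cdot\nabla f_a=\eps\,\partial_{Gc_a}F_a$. Hence $n\eps$ times the gain is
\[
\sum_a\int\big[c_a\cdot\nabla f_a+\eps\sqrt n\,(J_a^\perp/p)\cdot z_a\big]
\pi\,d\theta .
\]
Integrating the first term by parts gives \eqref{eq:IC}, because $\pi$
vanishes on the boundary. \qed

\subsection{Two Auxiliary Lemmas}

The first lemma turns approximate incentive compatibility into exact incentive
compatibility. Let $\mathcal M_n$ be convex sets, $Y_n:\mathcal M_n\to\R^\ell$
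affine maps, and $K_n\subset\R^\ell$ closed convex cones. Call $Y$
\emph{attainable} if $Y=\lim Y_n(\sigma^n)$ for some $\sigma^n\in\mathcal M_n$.
Call $w$ a \emph{cluster point} if it is a limit of points $w_n\in K_n$ along
a subsequence.

\begin{lemma}\label{lem:repair}
Suppose that for each $w\neq0$ some attainable $Y'$ has $w\cdot Y'>0$. Let
$Y_n(\tilde\sigma^n)\to Y$, where $w\cdot Y\le0$ for every cluster point $w$.
Then there are $\eta_n\to0$ and $\hat\sigma^n\in\mathcal M_n$ such that, for
large $n$, $\sigma^n=(1-\eta_n)\tilde\sigma^n+\eta_n\hat\sigma^n$ satisfies
$w\cdot Y_n(\sigma^n)\le0$ for all $w\in K_n$.
\end{lemma}

\begin{proof}
The attainable points form a convex set, and by separation $0$ is in its
interior. Thus $0$ is interior to the convex hull of finitely many attainable
points. It follows that, for some $\delta>0$ and all large $n$,
$Y_n(\mathcal M_n)$ contains the closed ball of radius $\delta$ around $0$.

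Write $Y_n(\tilde\sigma^n)=k_n+k_n^\circ$, where $k_n$ is the projection on
$K_n$ and $k_n^\circ$ lies in the polar cone. Then
\[
|k_n|=\max\{w\cdot Y_n(\tilde\sigma^n):w\in K_n,\ |w|\le1\},
\]
which tends to $0$ by the hypothesis on cluster points. Set
$\eta_n=|k_n|/(\delta+|k_n|)$. If $k_n\ne0$, choose $\hat\sigma^n$ with
$Y_n(\hat\sigma^n)=-\delta k_n/|k_n|$. Then
$Y_n(\sigma^n)=(1-\eta_n)k_n^\circ$.
\end{proof}

For the second lemma we need coordinates. By Assumption~\ref{as:reg}, the
functions $\gamma_\eps$ and $\nu_\eps$ of each elementary lie are analytic at
$\eps=0$ with values in $L^2$. Apply the Gram--Schmidt process separately to
these two finite families. Each residual is analytic. It either vanishes
identically and is dropped, or equals $\eps^lw(\eps)$ with $w(0)\ne0$, in which
case we add $w(\eps)/\|w(\eps)\|$ to the frame. This yields two orthonormal
frames that are analytic at $0$ and span the two families for small $\eps>0$.

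Let $\mathbf B(\eps)\lambda$ and $\mathbf C(\eps)\lambda$ be the coordinates
of $\gamma_\eps(\lambda)$ and $\nu_\eps(\lambda)$. The matrices $\mathbf B$
and $\mathbf C$ are analytic. Because the frames converge, convergence in
$L^2$ is equivalent to convergence of coordinates, and we identify limits with
their coordinates. Vectors in the spans of the frames satisfy, also at
$\eps=0$,
\begin{equation}\label{eq:identities}
\sum_a\gamma_a=0,\qquad\sum_a\nu_a=0,\qquad p\cdot\nu_a=0,\qquad
G^\top\nu_a=0 .
\end{equation}

\begin{lemma}\label{lem:lp}
\begin{enumerate}
\item[(i)] Any limit of $(\gamma_\eps(\lambda),\eps^{-k}\nu_\eps(\lambda))$
along a sequence $\eps_n\to0$, with lies $\lambda_n$, belongs to $\K_k$.
\item[(ii)] If $\eps_n\to0$, $\gamma_{\eps_n}(\lambda_n)\to\gamma$, and
$\|\nu_{\eps_n}(\lambda_n)\|=o(\eps_n^{k-1})$, then $\ip\gamma f\le0$ for all
$f\in\Ok_k$.
\item[(iii)] There is $\bar k\ge1$ such that, whenever
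$(\gamma,\nu)\in\K_{\bar k}$, we have
$\gamma=\lim_{\eps\downarrow0}\gamma_\eps(\lambda_\eps)$ for lies with
$\nu_\eps(\lambda_\eps)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a linear program in standard form with a fixed nonnegative objective,
a constant right-hand side, and a constraint matrix that is meromorphic at
$\eps=0$. By Cramer's rule, the entries of each basic solution are real linear
combinations of finitely many meromorphic functions, and these functions do
not depend on the right-hand side. A meromorphic function has constant sign on
some interval $(0,\eps_0)$. Hence, for small $\eps>0$, feasibility and an
optimal basis do not depend on $\eps$. If the program is feasible, its value
is then a meromorphic function. This function lies in a finite-dimensional
real vector space that does not depend on the right-hand side. The nonzero
members of such a space vanish at $0$ to bounded order.

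(i) The $\ell^1$ distance from the given limit to the cone
$\{(\mathbf B(\eps)\lambda,\eps^{-k}\mathbf C(\eps)\lambda):\lambda\ge0\}$ is
the value of such a program. It tends to $0$ along a sequence, so it tends to
$0$ as $\eps\downarrow0$.

(ii) For $\delta>0$ let
\[
m_\delta(\eps)=\min\{|\mathbf C(\eps)\lambda|_1:\ \lambda\ge0,\
|\mathbf B(\eps)\lambda-\gamma|_1\le\delta\}.
\]
This program is feasible at $\eps_n$ for large $n$, hence for all small
$\eps$. Its value is meromorphic and is $o(\eps_n^{k-1})$ along the sequence,
so it is $O(\eps^k)$. At the minimizers,
$(\mathbf B\lambda,\eps^{-k}\mathbf C\lambda)$ is bounded. By (i), some
$(\gamma',\nu')\in\K_k$ has $|\gamma'-\gamma|_1\le\delta$. Let $\delta\to0$.

(iii) The pair $(\gamma,\delta)$ enters the program only through its
right-hand side. Choose $\bar k\ge1$ above the orders of all nonzero
$m_\delta$, over all $(\gamma,\delta)$. If $(\gamma,\nu)\in\K_{\bar k}$, then
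$m_\delta=O(\eps^{\bar k})$, so $m_\delta$ vanishes for small $\eps$. Let
$\delta\to0$ slowly as $\eps\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\eps_\infty=\lim\eps_n$. In part (d), take the frames to be fixed
orthonormal bases of the two spans. Let $\mathcal M_n$ be the set of symmetric
mechanisms. Let $Y_n(\sigma)$ list the inner products of $f$ with the first
frame and of $z$ with the second, and put
\[
K_n=\{(\mathbf B(\eps_n)\lambda,\ \beta_n\mathbf C(\eps_n)\lambda):
\lambda\ge0\}.
\]
By Lemma~\ref{lem:ic}, $\sigma$ is IC if and only if $w\cdot Y_n(\sigma)\le0$
on $K_n$. Note that $f$ and $z$ are bounded pointwise, because
$\E_\theta|h|^2\le1$.

Steps 1--3 prove sufficiency. There, either $\beta_n\to\infty$, or we are in
the division case $\beta_n\to\beta$. Write $p_\theta=p_{\theta,\eps_\infty}$,
and let $h\sim N(0,\operatorname{diag}p_\theta-p_\theta^\top p_\theta)$ in the
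limit. A \emph{Gaussian mechanism} is a measurable
$\rho(\theta,h)\in\Delta(A)$, restricted in the division case to depend only
on $\beta g(\theta,0)+h$. It defines $f$ and $z$ as in part (b), and hence a
point $Y(\rho)$ through the frames at $\eps_\infty$.

\medskip\noindent\textbf{Step 1: Each Gaussian mechanism can be approximated.}
We find $\tilde\sigma^n$ with $f^n\to f$ and $Y_n(\tilde\sigma^n)\to Y(\rho)$.

In the division case, first let $\rho$ be a continuous function of
$\beta g+h$, and apply it to
\[
\sqrt n(\hat p-p_0)=\beta_ng(\theta,\eps_n)+\sqrt n(\hat p-p_{\theta,\eps_n}).
\]
The central limit theorem and the bound on second moments give
$(f^n,z^n)\to(f,z)$ at every $\theta$.

If $\beta_n\to\infty$, let $\Pi_\theta$ be the Fisher-orthogonal projection of
$\R_0^X$ that annihilates the range of $G(\theta,\eps_\infty)$. By
\eqref{eq:identities}, $\nu_a\cdot h=\nu_a\cdot\Pi_\theta h$. Replacing $\rho$
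by its conditional mean given $(\theta,\Pi_\theta h)$ therefore changes
neither $f$ nor $Y(\rho)$. First let $\rho$ be a continuous function of this
pair. Let $\hat\theta$ minimize $|\hat p-p_{\hat\theta,\eps_n}|$, and set
\[
\tilde\sigma^n=\rho\big(\hat\theta,\ \Pi_{\hat\theta}
\sqrt n(\hat p-p_{\hat\theta,\eps_n})\big).
\]
By compactness and Assumption~\ref{as:reg},
$|g(\theta',\eps)-g(\theta,\eps)|$ is at least a constant multiple of
$|\theta'-\theta|$. Since
$|p_{\hat\theta,\eps_n}-p_{\theta,\eps_n}|\le2|\hat p-p_{\theta,\eps_n}|$, it
follows that $\beta_n(\hat\theta-\theta)=O_P(1)$. Taylor's formula gives
\[
\sqrt n(p_{\hat\theta,\eps_n}-p_{\theta,\eps_n})
=G(\theta,\eps_\infty)\,\beta_n(\hat\theta-\theta)+o_P(1),
\]
and $\Pi_{\hat\theta}$ maps this to $o_P(1)$. So the arguments of $\rho$
converge in distribution to $(\theta,\Pi_\theta h)$, jointly with $h$. Again
$(f^n,z^n)$ converges at every $\theta$ to the pair defined by $\rho$.

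In both cases dominated convergence gives the claim for continuous $\rho$. For
measurable $\rho$, approximate in $L^2$ by continuous $\Delta(A)$-valued
functions and take a diagonal sequence.

\medskip\noindent\textbf{Step 2: For each $w\neq0$, some Gaussian mechanism
has $w\cdot Y(\rho)>0$.} Let $w$ be the coordinates of $(\gamma,\nu)$. Then
\[
w\cdot Y(\rho)=\sum_a\int\E\big[\rho_a(\gamma_a+\nu_a\cdot h)\big]d\theta .
\]
Suppose $\beta_n\to\infty$. By \eqref{eq:identities}, the functions
$\gamma_a+\nu_a\cdot h$ sum to zero over $a$ and are not all null. Let $\rho$
choose an action that maximizes them.

In the division case, define a compactly supported distribution on $\R_0^X$ by
\[
T_a(F)=\int\big[\gamma_a(\theta)F(\beta g(\theta,0))
+\partial_{p_0\nu_a(\theta)}F(\beta g(\theta,0))\big]d\theta ,
\]
where $p_0\nu_a$ is the coordinatewise product. Let $\phi_0$ be the density of
$h$ on $\R_0^X$. Gaussian integration by parts gives
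$w\cdot Y(\rho)=\sum_a\int\rho_a\,(T_a*\phi_0)$, and $\sum_aT_a=0$. Choosing a
maximizing action again works, unless $T_a*\phi_0=0$ for every $a$. In that
case $T_a=0$, because the Fourier transform of $\phi_0$ has no zeros. As $T_a$
has order one, it vanishes on all $C^1$ functions.

Near the image of an interior point of $\Theta$, choose $C^2$ coordinates
$(\theta,s)$ in which the embedded set $\beta g(\Theta,0)$ is $\{s=0\}$.
Testing $T_a$ on functions that equal $\chi(\theta)s_l$ near $s=0$ shows that
$p_0\nu_a$ is almost everywhere tangent to this set. By \eqref{eq:identities}
it is also Fisher-orthogonal to it, so $\nu_a=0$. Testing on $\chi(\theta)$
then gives $\gamma_a=0$. This contradicts $w\ne0$.

\medskip\noindent\textbf{Step 3: Sufficiency.} By Steps 1 and 2 and
Lemma~\ref{lem:repair}, the outcome of a Gaussian mechanism $\rho$ is ICL if
$w\cdot Y(\rho)\le0$ for all cluster points $w$ of $K_n$. For the finitely
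many small $n$ we use a constant mechanism.

In (a), take $\rho=f(\theta)$, so that $z=0$. At a cluster point,
$\gamma_{\eps_n}(\lambda_n)\to\gamma$ and
$\|\nu_{\eps_n}(\lambda_n)\|=O(1/\beta_n)$. This is $o(\eps_n^{k-1})$ because
$n\eps_n^{2k}\to\infty$. Lemma~\ref{lem:lp}(ii) gives $\ip\gamma f\le0$.

In (b), $\beta_n\eps_n^k\to\beta$. By Lemma~\ref{lem:lp}(i), every cluster
point is $(\gamma,\beta\nu)$ for some $(\gamma,\nu)\in\K_k$.

In (d), take $\rho=f(\theta)$. At a cluster point,
$(\mathbf B\lambda_n,\mathbf C\lambda_n)\to(\gamma,0)$. A finitely generated
cone is closed, so $\gamma=\gamma_\eps(\lambda)$ for a lie with
$\nu_\eps(\lambda)=0$.

\medskip\noindent\textbf{Step 4: Necessity.} Let $\sigma^n$ be symmetric and
IC, with $f^n\to f$ weakly. For $(\gamma,\nu)\in\K_k$, apply \eqref{eq:IC} to
the lies that define it:
\begin{equation}\label{eq:nec}
\ip\gamma{f^n}+o(1)+\beta_n\eps_n^k\big(\ip\nu{z^n}+o(1)\big)\le0 .
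\end{equation}
If $n\eps_n^{2k+2}\to0$, this gives $f\in\Ok_k$, which completes (a). For (d),
apply \eqref{eq:IC} to lies with $\nu_\eps(\lambda)=0$. For (c), apply it to
the lies of Lemma~\ref{lem:lp}(iii), which shows that $f\in\Ok_{\bar k}$. The
same lemma shows that $(\gamma,\nu)\in\K_{\bar k}$ implies
$(\gamma,0)\in\K_k$ for every $k$. Hence $\Ok_k\subset\Ok_{\bar k}$, and the
sets are equal for $k\ge\bar k$.

For (b) with $k\ge1$, pass to a subsequence along which $(\theta,h,a)$
converges in distribution. Let $\rho$ be the conditional distribution of $a$
given $(\theta,h)$ in the limit. Second moments of $h$ are bounded, so
$(f^n,z^n)$ converges weakly to the pair defined by $\rho$. Now take limits in
\eqref{eq:nec}.

For $k=0$, let $\hat h=\sqrt n(\hat p-p_0)$. Pass to a subsequence along which
$(\hat h,a)$ converges in distribution when profiles are drawn from $p_0$, and
let $\rho(\hat h)$ be the limiting conditional distribution of $a$. With
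$g=g(\theta,0)$, the log likelihood ratio of state $\theta$ to $p_0$ is
\[
\Lambda_n=\beta\,(g/p_0)\cdot\hat h-\tfrac12\beta^2(g/p_0)\cdot g+o_P(1).
\]
Le Cam's third lemma states that if $(T_n,\Lambda_n)$ converges in
distribution to $(T,\Lambda)$ under the null and $\E e^\Lambda=1$, then under
the alternative $T_n$ converges to the law $\E[\one\{T\in\cdot\}e^\Lambda]$
(van der Vaart, 1998, Theorem 6.6). So in state $\theta$, the limit of
$\hat h$ is distributed as $\beta g+h$, and $a$ still has conditional
distribution $\rho(\hat h)$. Thus $(f^n,z^n)$ converges at every $\theta$ to
the pair defined by $\rho$, and \eqref{eq:nec} applies. \qed

\subsection{Proof of Corollary~\ref{cor:threshold}}

Sufficiency is Theorem~\ref{thm:main}(a). Conversely, let $f$ be ICL. By part
(c), $k=k(f)$ is finite. Suppose that $n\eps_n^{2k}$ is bounded along a
subsequence.

If $k=1$, the proof of Lemma~\ref{lem:ic} gives $|\nabla f^n|=O(\beta_n)=O(1)$.
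Then $f$ agrees almost everywhere with a Lipschitz function on the convex set
$\Theta$. Being deterministic, it is constant, a contradiction.

Let $k\ge2$. Weak convergence to a deterministic outcome implies convergence
in $L^1$. By the Cauchy--Schwarz inequality, $|z^n_a|^2\le f^n_a(1-f^n_a)$, so
$z^n\to0$ in $L^2$. Since $\beta_n\eps_n^{k-1}$ is bounded along the
subsequence, \eqref{eq:nec} gives $f\in\Ok_{k-1}$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:strength}}

Write $q(\tau)L_\lambda=c(\tau)q'(\tau)+R(\tau)$, with $R$ Fisher-orthogonal
to $q'$. After normalizing payoffs,
$J_1=-J_0=\frac12(\theta+b)\,q(\eps\theta)L_\lambda$. Therefore
\begin{equation}\label{eq:fb}
\ip{\gamma_\eps(\lambda)}{f^*}=(b-r)\,\pi(-r)\,c(-\eps r).
\end{equation}
So if some fixed lie has $c(0)>0$ and $R(\tau)=O(\tau^k)$, then
$f^*\notin\Ok_k$.

(a) The vectors $q(0)$ and $q'(0)$ are linearly independent. Choose a matrix
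$L_0$ with zero row sums such that $q(0)L_0=q'(0)$ and $q'(0)L_0=q''(0)$. Let
$P$ be the matrix whose rows all equal $q(0)$. For large $\zeta$, the matrix
$L=L_0+\zeta(P-I)$ has nonnegative off-diagonal entries, so it is the
generator of a lie. It satisfies
$q(\tau)L=(1-\zeta\tau)q'(\tau)+O(\tau^2)$. Hence $k(f^*)\ge3$, and
Corollary~\ref{cor:threshold} applies.

(b) Label the signals $-1,0,1$ and let $w=e^\tau$. The function
$\log(p_{-}p_{+}/p_{0}^2)$ of the three signal probabilities is constant along
$q$ and has nonzero gradient on the simplex. So near $\tau=0$, $|R(\tau)|$ is
comparable to $|\Lambda(\tau)|$, where $\Lambda(\tau)$ is the derivative of
this function in the direction $q(\tau)L_\lambda$. The elementary lies
contribute to $\Lambda$ as follows:
\[
(-\to0):\ -\frac2{\kappa w}-1,\qquad(0\to+):\ \frac\kappa w+2,\qquad
(-\to+):\ \frac1{w^2}-1 .
\]
Their mirror images contribute the same expressions with $1/w$ in place of
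$w$.

If $\kappa>2$, the functional $\Lambda''(0)-\Lambda(0)/2$ takes the positive
values $\frac12-\frac1\kappa$, $\frac\kappa2-1$, and $4$ on these lies and
their mirror images. Set $k=2$. If $\kappa<2$, consider the value of $\Lambda$
at $w=-1$ plus its coefficients on $w^2$ and $w^{-2}$. This functional takes
the positive values $\frac2\kappa-1$, $2-\kappa$, and $1$. The five
coefficients of $\Lambda$ are linear functions of
$\Lambda(0),\dots,\Lambda^{(4)}(0)$. Set $k=4$.

In both cases $\max_{l\le k}|\Lambda^{(l)}(0)|$ is at least a constant
multiple of $|\lambda|$ for $\lambda\ge0$. Expand $\Lambda(\eps\theta)$ to
degree $k$, with remainder $O(\eps^{k+1}|\lambda|)$. All norms on polynomials
of degree at most $k$ are equivalent, so for small $\eps$ the norm
$\|\nu_\eps(\lambda)\|$ is at least a constant multiple of $\eps^k|\lambda|$.
Also $\|\gamma_\eps(\lambda)\|=O(|\lambda|)$. Hence every element of
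$\K_{k+1}$ has $\gamma=0$, and $k(f^*)\le k+1$.

For $\kappa>2$, part (a) now gives $k(f^*)=3$. For $\kappa<2$, put
$\xi=8/(2-\kappa)$ and take
\[
\lambda_{-+}=\lambda_{+-}=1,\quad\lambda_{0-}=0,\quad\lambda_{+0}=2\kappa,
\quad\lambda_{0+}=\xi,\quad\lambda_{-0}=2\kappa+\kappa^2\xi/2 .
\]
Then $\Lambda=(w-1)^4/w^2=O(\tau^4)$. The number $c(0)$ has the sign of the
change in the mean report, which is proportional to
$\lambda_{-0}+\kappa\lambda_{0+}-\lambda_{+0}>0$. So $k(f^*)=5$.

(c) With two signals, $R\equiv0$ for every lie, and one of the two elementary
lies has $c>0$. For $\kappa=2$, the lie $\lambda_{-0}=2$, $\lambda_{0+}=1$ has
$R\equiv0$ and $c>0$. By \eqref{eq:fb}, $f^*$ lies in no $\Ok_k$ and violates
the condition of Theorem~\ref{thm:main}(d). \qed

\subsection{Proof of Theorem~\ref{thm:opt}}

For $\psi$ in the space $L^2_0(p)$ of mean-zero functions, let
$H_n(\psi)=n^{-1/2}\sum_i\psi(x^i)$. These variables converge jointly to a
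centered Gaussian family $H(\psi)$ with covariance $\ip\cdot\cdot$. Until Step
5, $\lambda$ puts weight only on irrefutable lies. Then $L_\lambda$ acts on
$L^2(p)$, with adjoint $L_\lambda^*$, and its score is
$s_\lambda=L_\lambda^*1$. Both $s_\lambda$ and $L^*_\lambda t$ have mean zero.

\medskip\noindent\textbf{Step 1: The constraints.} The gain of $\lambda$ in
group $i$ is
$\E[(\omega+b)L^{(i)}_\lambda\sigma]=\E[\sigma L_\lambda^{(i)*}(\omega+b)]$,
where the superscript indicates the coordinate on which the operator acts. Sum
over $i$ and divide by $\sqrt n$. The result is
$\E[\sigma\,v_n(s_\lambda,n^{-1/2}L_\lambda^*t)]$, where
\[
v_n(s,s')=(\omega+b)H_n(s)-\frac1n\sum_is(x^i)t(x^i)+H_n(s').
\]
For fixed $(s,s')$, $v_n$ is bounded in $L^2$ and converges in distribution,
jointly with $H_n$, to
\[
v(s,s')=(\omega+b)H(s)-\ip st+H(s').
\]
Choose a fixed lie with $s_\lambda=t^M$. Every IC mechanism then satisfies
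$\E[\sigma v_n^*]\le0$, where $v_n^*=(\omega+b)M_n-\mu+o(1)$ in $L^1$. Let
$D(\alpha)$ be the expectation in \eqref{eq:V}. For every $\alpha\ge0$,
\begin{equation}\label{eq:dual}
V_n\le\E\big[(\omega+r-\alpha v_n^*)^+\big]\to D(\alpha).
\end{equation}

\medskip\noindent\textbf{Step 2: The limit mechanism.} If $\mu=0$, let
$\rho^*=\one\{\omega+r>0\}$. If $\mu>0$, let $v^*=(\omega+b)M-\mu$. The
function $D$ is convex and differentiable. It tends to infinity, because $v^*$
is negative with positive probability. Moreover,
\[
D'(0)=-\E[\one\{\omega+r>0\}v^*]=-\mu(b-r)\phi(r)<0 .
\]
So any minimizer $\alpha$ is positive, and $V(\mu)<V(0)$. The rule
$\rho^*=\one\{\omega+r>\alpha v^*\}$ satisfies $\E[\rho^*v^*]=0$ and
$\E[\rho^*(\omega+r)]=V(\mu)$. We claim that
\begin{equation}\label{eq:signs}
\E\big[\rho^*\{(\omega+b)W-(1-\mu)\}\big]\ge0,\qquad\E[\rho^*M]\ge0 .
\end{equation}

For the first inequality, let $U=M-\mu\omega$, which is centered and
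independent of $\omega$. Given $\omega$, $\rho^*$ is nonincreasing in
$(\omega+b)U$, so $\E[\rho^*(\omega+b)U]\le0$. Now use $\E[\rho^*v^*]=0$ and
the identity
\[
(\omega+b)U=(1-\mu)v^*-\mu\{(\omega+b)W-(1-\mu)\}.
\]

For the second, condition on $W=w$. The expression $\omega+r-\alpha v^*$ is a
concave quadratic in $M$. If it is ever positive, its roots $m_1<m_2$ satisfy
$m_1+m_2=1/\alpha-w-b$. Let $\phi_\mu$ be the density of $M$. Integration
gives
\begin{align*}
\E[\rho^*v^*\mid w]&=\mu\big[(m_1+w+b)\phi_\mu(m_1)-(m_2+w+b)\phi_\mu(m_2)\big],\\
\E[\rho^*M\mid w]&=\mu\big[\phi_\mu(m_1)-\phi_\mu(m_2)\big].
\end{align*}
Hence
\[
\E[\rho^*(v^*-M/\alpha)\mid w]=\mu\big[m_1\phi_\mu(m_2)-m_2\phi_\mu(m_1)\big]<0,
\]
because $m/\phi_\mu(m)$ is increasing in $m$. So
$\E[\rho^*M]\ge\alpha\E[\rho^*v^*]=0$.

\medskip\noindent\textbf{Step 3: Cluster points.} Let
$K_n=\{(s_\lambda,n^{-1/2}L_\lambda^*t):\lambda\ge0\}$. We show that every
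cluster point $(s,s')$ satisfies
\begin{equation}\label{eq:cluster}
\ip s{t^W}\le0,\qquad\ip{s'}t\le0,\qquad\ip{s'}{t^W}=0 .
\end{equation}
The first inequality holds for all scores. By Hoffman's (1952) bound, there is
a constant $C$ such that each $\lambda\ge0$ lies within $C\|s_\lambda\|$ of the
cone $\{\lambda'\ge0:s_{\lambda'}=0\}$. Along the subsequence the scores are
bounded, so $s'$ is a limit of vectors $L_\lambda^*t$ with $\lambda\ge0$ and
$s_\lambda=0$. It suffices to treat such a vector. Write
$L=L_\lambda=\sum_jL_j$, where $L_j$ collects the lies of member $j$. Then
$pL=0$.

First,
\[
2\ip{L^*t}t=\E[L(t^2)]-\sum_e\lambda_e\E\big[(t(x^e)-t(x))^2\big]\le0,
\]
since $\E[L(t^2)]=0$.

Second, $pL_j=0$ for each $j$. Indeed, the $L_j$ act on different coordinates
and so commute. As $\tau\to\infty$, the Markov semigroup $e^{\tau L_j}$
converges to a matrix $P_j$ with $P_jL_j=0$. Letting $\tau\to\infty$ in
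$p=pe^{\tau L}$ gives $p=pP_1\cdots P_m$, and the assertion follows.

Third, the terms $\lambda_e\ip{s_e}{t^W}$ are nonpositive and sum to zero, so
each is zero. Since member $j$'s lies do not change $t-x_j$,
\[
\ip{L^*t}{t^W}=\sum_{e=(j,y,y')}y\,\lambda_e\ip{s_e}{t^W}
+\sum_j\E\big[L_j\big((t-x_j)t^W\big)\big]=0 .
\]
This proves \eqref{eq:cluster}.

\medskip\noindent\textbf{Step 4: Irrefutable lies.} Let $(s,s')$ be a cluster
point. If $\mu=0$, then $t=t^W$ and
\[
\E[\rho^*v(s,s')]=\phi(r)\big[(b-r)\ip st+\ip{s'}t\big]\le0 .
\]
If $\mu>0$, conditioning on $(M,W)$ gives
\begin{align*}
\E[\rho^*v(s,s')]={}&\frac{\ip s{t^M}}\mu\E[\rho^*v^*]
+\frac{\ip s{t^W}}{1-\mu}\E\big[\rho^*\{(\omega+b)W-(1-\mu)\}\big]\\
&+\frac{\ip{s'}{t^M}}\mu\E[\rho^*M]+\frac{\ip{s'}{t^W}}{1-\mu}\E[\rho^*W],
\end{align*}
where the terms in $t^W$ are omitted if $\mu=1$. By \eqref{eq:signs} and
\eqref{eq:cluster}, the first and last terms vanish and the other two are
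nonpositive.

Apply Lemma~\ref{lem:repair} to symmetric mechanisms on
$(\operatorname{supp}p)^n$. Let $Y_n(\sigma)$ be the linear functional
$(s,s')\mapsto\E[\sigma v_n(s,s')]$ on $L_0^2(p)^2$, and let
$\tilde\sigma^n=\rho^*(M_n,W_n)$. If $(s,s')\neq0$, then $v(s,s')$ is a nonzero
polynomial in $H$ with mean zero. The rule $\one\{v(s,s')>0\}$, evaluated at
$H_n$, therefore verifies the first hypothesis of the lemma. We obtain
mechanisms $\sigma^n$ that deter every irrefutable lie and differ from
$\tilde\sigma^n$ by $o(1)$ uniformly. The receiver's payoff converges to
$V(\mu)$.

\medskip\noindent\textbf{Step 5: Refutable lies.} Extend $\sigma^n$ as
follows. If some group reports a profile outside the support, accept if and
only if the reported state is below $-b$. This affects neither truthful play
nor irrefutable lies.

Let $\bar u=\E[\rho^*(\omega+b)]$, so that $\bar u\ge V(\mu)\ge0$. For a
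symmetric function $\Phi$ of the profiles and $x$ in the support,
$\E[\Phi\mid x^1=x]=\E[\Phi\,\hat p(x)/p(x)]$, and $\hat p(x)/p(x)\to1$ in
$L^2$. Also, one lie changes the reported state by $O(n^{-1/2})$. So,
conditional on any true profile of his group, a sender's payoff converges to
$\bar u$ if the group's report is in the support. Otherwise it converges to
$\E[(\omega+b)\one\{\omega+b<0\}]<0$. A refutable lie leads to the second case
with a fixed positive probability, so it is unprofitable for large $n$.
Together with \eqref{eq:dual}, this proves $V_n\to V(\mu)$.

\medskip\noindent\textbf{Step 6: Parts (a)--(c).} For (a), let
$\Psi_n=\omega+r-\alpha v_n^*$. An optimal mechanism has
$\E[\sigma^n\Psi_n]\ge V_n$, so $\E[\Psi_n^+-\sigma^n\Psi_n]\to0$. The limit
distribution of $\Psi_n$ has no atom at zero, and the claim follows.

For (b), Step 2 showed that $V(\mu)<V(0)$ for $\mu>0$. With $\xi$ standard
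normal and independent of $\omega$,
\[
v^*/\mu\ \overset{d}{=}\ (\omega+b)\omega-1+\sqrt{(1-\mu)/\mu}\,(\omega+b)\xi
\]
jointly with $\omega$. For a fixed value of $\alpha\mu>0$, the expectation in
\eqref{eq:V} is strictly increasing in the coefficient on $(\omega+b)\xi$.
Since minimizers are positive, $V$ is strictly decreasing.

For the expansion, the rule $\one\{W+r>0\}$ satisfies \eqref{eq:single} with
equality, so $V(\mu)\ge\E(W+r)^+$. Conversely, let $\Delta=b-r$ and
$\alpha=1/\Delta$. Then
\[
\omega+r-\alpha v^*=(1-M/\Delta)(W+r)-(M^2-\mu)/\Delta .
\]
Take $\mu\le1/2$, so that the density of $W$ is uniformly bounded. On the
event $|M|\le\Delta/2$, the conditional mean of the positive part given $M$ is
\[
(1-M/\Delta)\,\E(W+r)^+-\frac{M^2-\mu}\Delta\Pr(W+r>0)+O\big((M^2-\mu)^2\big).
\]
The complementary event contributes terms that are exponentially small in
$1/\mu$. Hence $V(\mu)=\E(W+r)^++O(\mu^2)$. Finally,
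$\E(W+r)^+=V(0)-\phi(r)\mu/2+O(\mu^2)$.

For (c), $\mu=0$ if and only if $\ip{s_e}t\le0$ for every irrefutable lie. By
\eqref{eq:shift}, this says that every upward lie is refutable. \qed

\subsection{Proof of Proposition~\ref{prop:network}}

Let $\bar y>0$ be the highest signal, and consider the deviation in which
sender $i$ always reports $\bar y$. Let $q_i=\Pr(x_i=\bar y\mid x_{-i})$ and
$S_i=\one\{x_i=\bar y\}/q_i-1$. The gain from the deviation is
\[
\E\Big[\sigma\Big\{(\omega+b)S_i-\frac{\one\{x_i=\bar y\}}{q_i}\,
\frac{\bar y-\E[x_i\mid x_{-i}]}{\sqrt N}\Big\}\Big].
\]
Sum over $i$ and divide by $\sqrt N$. Every IC mechanism satisfies
$\E[\sigma v]\le0$, where $v=(\omega+b)S+O(1)$ and $S=N^{-1/2}\sum_iS_i$.

For $l\ne i$, $\E[S_l\mid x_{-l}]=0$, and resetting $x_l$ to $\bar y$ changes
$S_i$ by at most $C^2d_{il}$. Hence $|\E[S_iS_l]|\le C^3d_{il}$ and
$\E S^2\le C^2+C^4$. The variables $\omega^2$ are uniformly integrable, so by
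the Cauchy--Schwarz inequality the variables $v$ are too.

Suppose IC mechanisms $\sigma^N$ approach the first-best payoff along a
subsequence. Then $\sigma^N-\one\{\omega+r>0\}\to0$ in probability. Let
$\psi_\delta$ be smooth and nondecreasing, equal to $0$ below $-r-\delta$ and
to $1$ above $-r+\delta$. By uniform integrability,
\[
\lim_{\delta\to0}\limsup_N\big|\E[(\sigma^N-\psi_\delta(\omega))v]\big|=0 .
\]
On the other hand, computing the gains under $\psi_\delta(\omega)$ directly
gives
\begin{align*}
\E[\psi_\delta(\omega)v]
&=\frac1{\sqrt N}\sum_i\E\Big[(\omega+b)\Big\{\psi_\delta\Big(\omega
+\frac{\bar y-x_i}{\sqrt N}\Big)-\psi_\delta(\omega)\Big\}\Big]\\
&=\bar y\,\E[(\omega+b)\psi_\delta'(\omega)]+o(1).
\end{align*}
As $N\to\infty$ and then $\delta\to0$, this tends to $\bar y(b-r)\phi(r)>0$.
So $\E[\sigma^Nv]>0$ for large $N$ in the subsequence, a contradiction. \qed

\end{document}
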